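\documentclass[letterpaper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Ind{\mathbf{1}}
\newcommand\I{\mathcal{I}}
\newcommand\J{\mathcal{J}}
\newcommand\E{\mathcal{E}}
\newcommand\OO{\mathcal{O}}
\newcommand\vel{\mathcal{V}}
\newcommand\DD{\mathbf{D}}
\newcommand\norm[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Solvability of the Inverse Stefan Problem]{Solvability of the Inverse Stefan Problem and Global Exact Controllability in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical one-phase Stefan problem in $\R^n$, without surface tension. A heat source in an arbitrary open set, or a heat flux on an arbitrary open part of the fixed boundary, must produce a prescribed temperature and a prescribed free boundary at the final moment. We determine exactly which initial states can be steered to the final state of a given smooth solution, under a regularity condition that holds whenever this solution is melting. The only obstruction is the Newtonian potential of the enthalpy, which is conserved in the solid phase. If the two potentials are harmonic continuations of each other along some motion of the free boundary, then the transfer is possible in arbitrarily short time, with no smallness assumption, and the free boundary can follow that motion as closely as desired. For $n=1$ this gives global exact controllability to trajectories. For $n\ge2$ even local exact controllability fails, for every trajectory and every time. We also give a necessary and sufficient condition for local control with positive temperature.
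\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

\subsection{Inverse Stefan Problem}
Let a liquid occupy a region $\Omega(t)$ of a domain $D\subseteq\R^n$, $n\ge1$, and let the rest of $D$ be ice at zero temperature. The liquid is bounded by the fixed boundary $S=\partial D$ and the free boundary $\Gamma(t)$. The one-phase Stefan problem reads
\begin{gather}
u_t-\Delta u=f\quad\text{in }\Omega(t),\label{eq:pde}\\
\partial_\nu u=g\quad\text{on }S,\label{eq:flux}\\
u=0,\quad \vel=-\partial_\nu u\quad\text{on }\Gamma(t),\label{eq:stefan}\\
\Omega(0)=\Omega_0,\quad u(\cdot,0)=u_0,\label{eq:init}
\end{gather}
where $\nu$ is the outer normal and $\vel$ is the normal velocity of $\Gamma(t)$. The source $f$ acts in an open set $\omega$ and the flux $g$ acts on an open part $\sigma$ of $S$. In the inverse Stefan problem (ISP) they are unknown, and must be determined so that
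\begin{equation}
\Omega(T)=\Omega_1,\quad u(\cdot,T)=u_1.\label{eq:final}
\end{equation}

Inverse Stefan problems go back to Cannon and Douglas~\cite{cannon}; the monograph~\cite{goldman} surveys the classical literature. For $n=1$ and equations with variable coefficients, Abdulla~\cite{abdulla13,abdulla16} developed a variational approach in which the free boundary is one of the controls. Abdulla and Goldfarb~\cite{AG} applied it to the final data~\eqref{eq:final}. They proved that the mismatch functional has a minimizer on a bounded control set and is Fr\'echet differentiable. These results do not decide whether ISP has a solution. That is a question of exact controllability.

For $n=1$, local null controllability was proved in~\cite{FLM}, and transfers between steady states were constructed by the flatness method in~\cite{dunbar,colle}. B\'arcena-Petisco, Fern\'andez-Cara and Souza~\cite{BFS} proved local exact controllability to positive trajectories by means of the boundary temperature. For $n\ge2$, the exact controllability results known to us concern modified models. Demarque and Fern\'andez-Cara~\cite{demarque} control the temperature alone, under a regularized Stefan law. Barbu~\cite{barbu} controls a mushy region in a regularized two-phase problem. Geshkovski and Maity~\cite{GM} prove local null controllability in a periodic strip in the presence of surface tension, and leave the case of zero surface tension open, already for the linearized system.

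The goal of this paper is a necessary and sufficient condition for the solvability of~\eqref{eq:pde}--\eqref{eq:final}, in every dimension and for data of any size. Clearly some solution must start from $(\Omega_0,u_0)$, and some solution must end at $(\Omega_1,u_1)$. We show that for regular final states there is just one further condition. It is expressed by harmonic functions and does not involve $T$.

Several classical ideas enter the proof. Integration of the temperature in time is due to Duvaut~\cite{duvaut}. The conserved quantities are the counterpart of Richardson's moments for Hele-Shaw flow~\cite{richardson}; related conditions govern the existence of supercooled solutions in the work of DiBenedetto and Friedman~\cite{DF}. Our change of variables is a localized form of the Legendre transformation of Kinderlehrer and Nirenberg~\cite{KN}. The local control argument rests on the method of Fursikov and Imanuvilov~\cite{FI}. Runge approximation for the heat equation is due to Jones~\cite{jones}, and Glass and Horsin~\cite{GH} used Runge's theorem to prescribe the motion of a set of fluid particles.

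The paper is organized as follows. Sections~\ref{sec:notation} and~\ref{sec:problem} contain the definitions, and Section~\ref{sec:results} the main results. Section~\ref{sec:heuristic} explains the origin of the solvability condition. In Section~\ref{sec:linear} we recall linear estimates. Section~\ref{sec:potentials} rewrites the problem in terms of potentials, and Section~\ref{sec:transform} reduces it to one parabolic equation in a cylinder. Section~\ref{sec:lemmas} contains three lemmas on approximation and control. The main results are proved in Section~\ref{sec:proofs}. Examples and conclusions follow in Sections~\ref{sec:examples} and~\ref{sec:conclusions}.

\subsection{Notation}\label{sec:notation}
Smooth means $C^\infty$, and $\Ind_E$ is the indicator function of $E$. The domain $D$ is smooth, and $S$ is compact and possibly empty. We fix an open set $\omega\Subset D$ and a relatively open set $\sigma\subseteq S$, not both empty.
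\begin{itemize}
\item A \emph{liquid region} is a smooth bounded connected open set $\Omega\subset D$ with $\overline\omega\subset\Omega$ and $\partial\Omega=S\cup\Gamma$, where $\Gamma\subset D$ is compact and nonempty. Its \emph{ice} is $I=D\setminus\overline\Omega$. Indices and accents on $\Omega$ carry over to the associated sets.
\item A \emph{deformation} is a smooth family $\Psi_t$ of diffeomorphisms of $\R^n$ that equal the identity outside a compact subset of $D\setminus\overline\omega$. A \emph{motion} is a family of liquid regions $\Omega(t)=\Psi_t(\Omega)$, with $t$ in a compact interval. We write
\[
Q=\{(x,t):x\in\Omega(t)\},\quad \Sigma=\{(x,t):x\in\Gamma(t)\},\quad \I=\{(x,t):x\in I(t)\}.
\]
A motion is \emph{melting} if $\vel>0$ on $\Sigma$.
\item A motion is \emph{$\varepsilon$-close in $C^m$} to $\Omega(t)$ if it equals $\Theta_t(\Omega(t))$ for a deformation with $\norm{\Theta-\mathrm{id}}_{C^m}\le\varepsilon$. We write $(\Omega^j,u^j)\to(\Omega,u)$ if $\Omega^j(t)=\Theta^j_t(\Omega(t))$, where $\Theta^j\to\mathrm{id}$ with a common compact support and $u^j\circ\Theta^j\to u$, both in $C^\infty$.
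\item A function has \emph{zero Cauchy data} on a hypersurface if it vanishes there together with its spatial gradient. It is \emph{flat} there if it vanishes with all derivatives.
\item For noninteger $\ell>0$, $|\cdot|_\ell$ is the norm of the H\"older space $C^{\ell,\ell/2}_{x,t}$. We put $\DD W=(\nabla W,D^2W)$, and $N[W]=N(y,t,\DD W(y,t))$ for a function $N(y,t,q)$.
\end{itemize}

\subsection{Control Problem}\label{sec:problem}
A \emph{control} on $[0,T]$ is a pair
\[
(f,g)\in C_c^\infty(\omega\times[0,T])\times C_c^\infty(\sigma\times[0,T]).
\]
A \emph{state} is a pair $X=(\Omega,u)$ of a liquid region and a function $u\in C^\infty(\overline\Omega)$. Its \emph{enthalpy} is $e_X=(1+u)\Ind_\Omega$. A \emph{trajectory} $X(t)$ consists of a motion and a function $u\in C^\infty(\overline Q)$ satisfying~\eqref{eq:pde}--\eqref{eq:stefan} for some control. No sign is imposed on $u$. The initial value and the control determine the trajectory uniquely (Lemma~\ref{lem:unique}). A trajectory is \emph{positive} if it is melting and $u>0$ on $\overline Q\setminus\Sigma$.

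A state is \emph{initial} if some trajectory starts from it, and \emph{terminal} if some trajectory ends at it. These trajectories may be arbitrarily short. For example, every rest state $(\Omega,0)$ is both initial and terminal.

\begin{defn}\label{def:potential}
A \emph{potential} of a state $X$ is a function $P\in C^1(\overline D)$ such that
\[
\Delta P=e_X-\phi\ \text{ in }D,\qquad \partial_\nu P=\psi\ \text{ on }S
\]
for some $\phi\in C_c^\infty(\omega)$, $\psi\in C_c^\infty(\sigma)$. The harmonic function $P|_I$ is an \emph{ice potential} of $X$. The state is \emph{regular} if $P|_I$ extends harmonically to a neighborhood of $\overline I$.
\end{defn}

No condition is imposed at infinity. Potentials exist, since $\phi$ or $\psi$ can be chosen to meet the compatibility condition of the Neumann problem. Two potentials of the same state differ by a function harmonic in $D\setminus\overline\omega$, so regularity does not depend on the choice of $P$. The final state of every melting trajectory is regular (see Section~\ref{sec:potentials}).

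\begin{defn}
A smooth function $H(x,t)$ is \emph{frozen} on an open set if $\Delta H=H_t=0$ there. We say that $H_0$ \emph{continues} to $H_1$ along a motion $\Omega(t)$, $0\le t\le T$, if there is a frozen function $H$ on $\I$ with $H(\cdot,0)=H_0$ and $H(\cdot,T)=H_1$.
\end{defn}

This is analytic continuation through the moving ice. Along a melting motion it is just restriction.

For a liquid region $\Omega$, let $\mathcal H(\Omega)$ be the space of harmonic functions $\gamma\in C^\infty(\overline\Omega)$ with $\partial_\nu\gamma=0$ on $S$. For states $X,X'$ whose liquid regions lie in $\Omega$, the \emph{moment identity in $\Omega$} is
\begin{equation}\label{eq:moments}
\int_\Omega(e_{X'}-e_X)\gamma\,dx=\int_\omega\phi\gamma\,dx+\int_\sigma\psi\gamma\,dS\quad\text{for all }\gamma\in\mathcal H(\Omega),
\end{equation}
where $\phi\in C_c^\infty(\omega)$ and $\psi\in C_c^\infty(\sigma)$ do not depend on $\gamma$.

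\subsection{Statement of Main Results}\label{sec:results}

\begin{thm}[Solvability Criterion]\label{thm:main}
Let $X_0=(\Omega_0,u_0)$ be an initial state and $X_1=(\Omega_1,u_1)$ a regular terminal state. The following are equivalent.
\begin{itemize}
\item[(i)] Some trajectory joins $X_0$ to $X_1$.
\item[(ii)] For every $T>0$, a trajectory on $[0,T]$ joins $X_0$ to $X_1$.
\item[(iii)] An ice potential of $X_0$ continues to an ice potential of $X_1$ along some motion from $\Omega_0$ to $\Omega_1$.
\end{itemize}
Moreover, let $\Omega(t)$, $0\le t\le T$, be any motion as in {\rm(iii)}, and let $m\ge1$, $0<\varepsilon<T/2$. The motion of the trajectory in {\rm(ii)} can be chosen $\varepsilon$-close in $C^m$ to $\Omega(t)$ on $[\varepsilon,T-\varepsilon]$. If $\Omega(t)$ is melting, and $X_0$, $X_1$ are respectively the first and last states of melting trajectories, then the trajectory can also be chosen melting.
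\end{thm}

In the stable regime $\partial_\nu u<0$ the criterion takes an explicit form.

\begin{cor}[Moment Condition]\label{cor:melting}
Let $X_0$, $X_1$ be respectively the first and last states of two melting trajectories, and let $T>0$. A melting trajectory on $[0,T]$ joins $X_0$ to $X_1$ if and only if a melting motion joins $\Omega_0$ to $\Omega_1$ and $X_0,X_1$ satisfy the moment identity in $\Omega_1$ for some $\phi,\psi$.
\end{cor}

\begin{cor}[Global Controllability in One Dimension]\label{cor:1d}
Let $D=(0,\infty)$, $\omega=\emptyset$, $\sigma=\{0\}$. Every initial state can be steered exactly to every terminal state, in any time $T>0$, by the heat flux at $x=0$ alone.
\end{cor}

In higher dimensions the obstruction is always present.

\begin{thm}[Failure of Local Controllability]\label{thm:negative}
Let $n\ge2$, let $X_0=(\Omega_0,u_0)$ be an initial state, and let $X_1$ be any state. There is $0\le\varphi\in C_c^\infty(\Omega_0)$ such that $(\Omega_0,u_0+\lambda\varphi)$ is an initial state for all small $\lambda>0$, but can be joined to $X_1$ by a trajectory for at most countably many $\lambda$.
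\end{thm}

The temperature in Theorem~\ref{thm:main} may take negative values. This cannot be avoided in general, for instance when the liquid must recede. Near a positive trajectory, positivity can be kept.

\begin{thm}[Control with Positive Temperature]\label{thm:positive}
Let $X$ be a positive trajectory on $[0,T]$, with motion $\Omega(t)$, and let $X^j\to X$ be trajectories on $[0,T]$. The following are equivalent.
\begin{itemize}
\item[(i)] For large $j$ there are positive trajectories $\widetilde X^j$ on $[0,T]$ joining $X^j(0)$ to $X(T)$, with $\widetilde X^j\to X$.
\item[(ii)] For large $j$ the states $X(0),X^j(0)$ satisfy the moment identity in $\Omega(T)$ with functions $\phi^j,\psi^j$ that tend to zero in $C^\infty$.
\end{itemize}
\end{thm}

Finally, we find the optimal value in the variational formulation of ISP when no bound is placed on the control. Given a liquid region $\Omega_*$ and $w\in L_2(\Omega_*)$, put
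\[
\J=\norm{u(\cdot,T)\Ind_{\Omega(T)}-w\Ind_{\Omega_*}}_{L_2(D)}^2+d_H(\Gamma(T),\Gamma_*)^2,
\]
where $d_H$ is the Hausdorff distance. This is the analogue of the functional of~\cite{AG} on exact solutions of~\eqref{eq:pde}--\eqref{eq:init}.

\begin{cor}[Optimal Value]\label{cor:inf}
Suppose that an ice potential of the initial state $X_0$ can be continued along a motion from $\Omega_0$ to $\Omega_*$, as is the case for every melting motion. Then for all $T>0$ and $w\in L_2(\Omega_*)$, the infimum of $\J$ over the trajectories starting from $X_0$ is zero.
\end{cor}

\section{Heuristic Derivation of the Solvability Condition}\label{sec:heuristic}
Suppose that the liquid regions of a trajectory stay in $\Omega$, and let $\gamma\in\mathcal H(\Omega)$. By Green's formula and~\eqref{eq:stefan},
\begin{equation}\label{eq:balance}
\frac{d}{dt}\int_{\Omega(t)}(1+u)\gamma
=\int_{\Omega(t)}(\Delta u+f)\gamma+\int_{\Gamma(t)}\vel\gamma
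=\int_\omega f\gamma+\int_\sigma g\gamma.
\end{equation}
This identity is exact, and it shows that~\eqref{eq:moments} is necessary. The rest of this section is only motivation.

The enthalpy satisfies $e_t=\Delta(u\Ind_Q)+f$. Hence, if $P$ is a potential of the initial state, then $Z=P+\int_0^tu\Ind_Q\,dt'$ is a potential at time $t$. In the ice, $Z$ equals a frozen function $H$. In the liquid,
\[
Z_t-\Delta Z+1=F,\qquad Z=H,\quad\nabla Z=\nabla H\ \text{ on }\Gamma(t),
\]
where $F$ is supported in $\omega$. Now keep $H$ fixed, perturb $Z$ by $V$, and displace $\Gamma(t)$ by $s\nu$. Since $Z-H$ vanishes to second order on $\Gamma(t)$, with second normal derivative $1$, the linearized problem is
\[
V_t-\Delta V=\delta F,\qquad V=0,\quad s=-\partial_\nu V\ \text{ on }\Gamma(t).
\]
This is the Dirichlet problem for the heat equation. It is well posed and null controllable, whatever the sign of $\vel$. So we expect no local obstruction other than $H$.

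For large data, any motion that carries $H$ is produced by some source that is flat on $\Sigma$. By Runge approximation this source can be moved into $\omega$, with little change near $\Sigma$. The change may be large elsewhere, but there the problem is linear. The small error that remains is removed by local control.

\section{Preliminary Results}

\subsection{Linear Estimates}\label{sec:linear}
Let $\OO$ be a liquid region with boundary $S\cup\Gamma_0$. Let $A=\partial_t-\sum a_{ik}\partial_i\partial_k-\sum b_i\partial_i$ be uniformly parabolic, with coefficients smooth on $\overline\OO\times[0,T]$, and equal to $\partial_t-\Delta$ near $S$. We use the boundary conditions
\begin{equation}\label{eq:bc}
W=0\ \text{ on }\Gamma_0,\qquad\partial_\nu W=0\ \text{ on }S.
\end{equation}
Since $S$ and $\Gamma_0$ are disjoint and compact, the classical theory~\cite[ch.~III, IV]{LSU}, \cite{solonnikov} gives the following facts.
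\begin{itemize}
\item[(P1)] For $h\in L_2$ the problem $AW=h$, $W(\cdot,0)=0$,~\eqref{eq:bc} has a unique solution in $W_2^{2,1}$; the same holds for the backward adjoint problem. Moreover $|W|_{\ell+2}\le C|h|_\ell$, provided that $h$ vanishes near $t=0$, or that $\ell<1$ and $h(\cdot,0)=0$ on $\Gamma_0$.
\item[(P2)] Let $K_r=(B_r(y)\cap\OO)\times(t-r^2,t]$, where $r\le1$ and $4r^2<t$. For $W\in W_2^{2,1}$ satisfying~\eqref{eq:bc},
\[
|W|_{\ell+2,K_r}\le Cr^{-C}\big(|AW|_{\ell,K_{2r}}+\norm{W}_{L_2(K_{2r})}\big).
\]
\item[(P3)] Let $W\in C^{\ell+2,\ell/2+1}$ satisfy~\eqref{eq:bc} and a uniformly parabolic equation $W_t=\mathcal F(y,t,\DD W)$, with $\mathcal F$ smooth, in a relatively open subset of $\overline\OO\times(0,T]$. Then $W$ is smooth there. This is the usual consequence of the Schauder estimates for difference quotients.
\end{itemize}

The next result is due to Fursikov and Imanuvilov.

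\begin{lem}\label{lem:carleman}{\rm\cite[ch.~I, Lemmas 1.1, 1.2]{FI}}
Let $\omega_0\Subset\OO$ be open and nonempty. Let $\mathcal L$ be a forward or backward uniformly parabolic operator with smooth coefficients on $\overline\OO\times[t_3,t_4]$, and put $\theta=((t-t_3)(t_4-t))^{-1}$. There is $\beta\in C^2(\overline\OO)$, positive in $\OO$ and depending only on $\OO$ and $\omega_0$, with the following property. For every large $\lambda$, with $\alpha=e^{2\lambda\max\beta}-e^{\lambda\beta}$, there is $C$ such that for all large $\kappa$
\begin{multline}\label{eq:carleman}
\int_{t_3}^{t_4}\!\!\int_\OO\big(\kappa\theta|\nabla v|^2+\kappa^3\theta^3v^2\big)e^{-2\kappa\alpha\theta}\\
\le C\int_{t_3}^{t_4}\!\!\int_\OO|\mathcal Lv|^2e^{-2\kappa\alpha\theta}
+C\int_{t_3}^{t_4}\!\!\int_{\omega_0}\kappa^3\theta^3v^2e^{-2\kappa\alpha\theta},
\end{multline}
whenever $v\in W_2^{2,1}$ satisfies on $\partial\OO$ either the homogeneous Dirichlet condition or the homogeneous conormal condition.
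\end{lem}

Estimate~\eqref{eq:carleman} for the adjoint $\mathcal L=A^*$ also holds under~\eqref{eq:bc}. Indeed, apply it to $\chi v$ and $(1-\chi)v$, where $\chi=1$ near $\Gamma_0$ and $\chi=0$ near $S$, and absorb the first order commutator by taking $\kappa$ large. Fix $\lambda$ so that $\min\alpha>\frac45\max\alpha$, then fix $\kappa$, and put $\rho(t)=\exp(-\frac15\kappa\theta(t)\max\alpha)$. We obtain
\begin{equation}\label{eq:observ}
\norm{\rho^5v}_{L_2}\le C\norm{\rho^4A^*v}_{L_2}+C\norm{\rho^4v\Ind_{\omega_0}}_{L_2}
\end{equation}
on $\OO\times(t_3,t_4)$, for all $v\in W_2^{2,1}$ satisfying~\eqref{eq:bc}.

We also need formal solutions of the lateral Cauchy problem.

\begin{lem}\label{lem:borel}
Let $\mathcal L$ be $\Delta$ or $\Delta-\partial_t$, and let $\Sigma'$ be $S\times[0,T]$ or the free boundary $\Sigma$ of a motion.
\begin{itemize}
\item[(a)] For smooth $k$ there is a smooth $B$, supported in a prescribed neighborhood of $\Sigma'$, with zero Cauchy data and with $\mathcal LB-k$ flat on $\Sigma'$. It vanishes on every time interval on which $k$ is flat on $\Sigma'$. For a convergent sequence of motions and functions $k$, the functions $B$ can be chosen to converge in $C^\infty$.
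\item[(b)] If $B$ has zero Cauchy data and $\mathcal LB$ is flat on $\Sigma'$, then $B$ is flat on $\Sigma'$.
\end{itemize}
\end{lem}
\begin{proof}
Use coordinates $(z,r,t)$, where $r$ is the signed spatial distance to $\Sigma'$. Then $\mathcal L-\partial_r^2$ contains at most one derivative in $r$. So $B_0=B_1=0$ and the equation determine all coefficients of the Taylor series $\sum B_i(z,t)r^i$, as differential expressions in the Taylor coefficients of $k$. This proves (b). For (a), take Borel's sum $\sum\chi(\lambda_ir)B_ir^i$, with a cutoff $\chi$ and $\lambda_i$ increasing fast enough. One sequence $\lambda_i$ serves for any family of data bounded in $C^\infty$, which gives the last assertion.
\end{proof}

\subsection{Potentials of Trajectories}\label{sec:potentials}
Suppose that $U$ is smooth, has zero Cauchy data on $\Sigma$, and satisfies $\Delta U=1$ on $\Sigma$. Differentiating $U=0$ and $\nabla U=0$ along $\Sigma$ gives
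\begin{equation}\label{eq:jets}
U_t=0,\qquad D^2U=\nu\otimes\nu,\qquad\nabla U_t=-\vel\nu\quad\text{on }\Sigma.
\end{equation}

\begin{defn}\label{def:formal}
Given a motion and a control $(F,G)$, a pair $Z,Y\in C^\infty(\overline D\times[0,T])$ is a \emph{formal solution} if $Y$ is frozen on $\I$, the difference $U=Z-Y$ has zero Cauchy data on $\Sigma$, $\partial_\nu Z=G$ on $S$, and the \emph{defect}
\[
k=F-1-Z_t+\Delta Z
\]
is flat on $\Sigma$. It is an \emph{exact solution} if $k=0$ in $Q$.
\end{defn}

For a formal solution we have $Y_t=\Delta Y=U_t=0$ on $\Sigma$. Hence $\Delta U=1$ there, and~\eqref{eq:jets} holds. To specify an exact solution it suffices to give $Z$ on $\overline Q$, since any smooth extension will do.

\begin{lem}\label{lem:potential}
{\rm(a)} If $(Z,Y)$ is an exact solution, then $u=Z_t$ defines a trajectory $X(t)$ with control $(F_t,G_t)$. At each time, $Y+U\Ind_Q$ is a potential of $X(t)$.

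{\rm(b)} Let $X(t)$ be a trajectory and $P$ a potential of $X(t_0)$. There is an exact solution with $Z_t=u$ in $Q$ and
\[
Y+U\Ind_Q=P+\int_{t_0}^tu\Ind_Q\,dt'.
\]
In particular, ice potentials continue to ice potentials along every trajectory, in both directions of time.
\end{lem}
\begin{proof}
(a) Differentiation in $t$ gives~\eqref{eq:pde} and~\eqref{eq:flux}. Since $Y_t$ is flat on $\Sigma$,~\eqref{eq:jets} gives~\eqref{eq:stefan}. The function $Y+U\Ind_Q$ is $C^1$, and its Laplacian is $(1+u)\Ind_Q-F$.

(b) By Lemma~\ref{lem:borel}, choose $U$ supported near $\Sigma$, with zero Cauchy data and with $1+u-\Delta U$ flat on $\Sigma$. By~\eqref{eq:stefan} and~\eqref{eq:jets}, $u-U_t$ has zero Cauchy data. Its Laplacian in $Q$ is $(1+u-\Delta U)_t-f$, which is flat on $\Sigma$. So $u-U_t$ is flat, and $(u-U_t)\Ind_Q$ is smooth. Put
\begin{equation}\label{eq:Y}
Y=P-U(\cdot,t_0)\Ind_{\Omega(t_0)}+\int_{t_0}^t(u-U_t)\Ind_Q\,dt',\qquad Z=Y+U,
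\end{equation}
and $F=\phi+\int_{t_0}^tf$, $G=\psi+\int_{t_0}^tg$, with $\phi,\psi$ as in Definition~\ref{def:potential}. Then
\begin{equation}\label{eq:LapY}
\Delta Y=(1+u-\Delta U)\Ind_Q-F\ \text{ in }D,\qquad\partial_\nu Y=G\ \text{ on }S,
\end{equation}
because these identities hold at $t_0$ and after differentiation in $t$. By elliptic regularity $Y(\cdot,t_0)$ is smooth, and hence so is $Y$. All assertions now follow from~\eqref{eq:Y} and~\eqref{eq:LapY}.
\end{proof}

We record three properties of continuation.
\begin{itemize}
\item[(C1)] Continuation along a motion is unique. Indeed, a frozen function is real analytic, and every component of $\I$ meets every time slice.
\item[(C2)] If $H$ is frozen on $\I$ and $H(\cdot,t_0)$ extends harmonically across $\Gamma(t_0)$, then by (C1) the same extension serves for all $t$ near $t_0$. If this holds for every $t_0$, then by compactness and analyticity $H$ extends to a frozen function on $\{\dist(x,I(t))<r\}$ for some $r>0$.
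\item[(C3)] For a melting motion, $\overline{I(t)}\subset I(0)$ when $t>0$, and $H(\cdot,t)$ is the restriction of $H(\cdot,0)$. By Lemma~\ref{lem:potential}, the states of a melting trajectory are therefore regular for $t>0$.
\end{itemize}

\begin{lem}\label{lem:moments}
If $X,X'$ satisfy~\eqref{eq:moments} in $\Omega$ and $P$ is a potential of $X$, then $X'$ has a potential $P+R$, where $R=0$ on $D\setminus\Omega$, $\Delta R=e_{X'}-e_X-\phi$, and $\partial_\nu R=\psi$ on $S$.
\end{lem}
\begin{proof}
Solve $\Delta R=e_{X'}-e_X-\phi$ in $\Omega$, with $\partial_\nu R=\psi$ on $S$ and $R=0$ on $\Gamma$. Then $R\in W_p^2(\Omega)$ for all $p<\infty$. Green's formula and~\eqref{eq:moments} give $\int_\Gamma\gamma\,\partial_\nu R=0$ for $\gamma\in\mathcal H(\Omega)$. Since $\gamma|_\Gamma$ is an arbitrary smooth function, $\partial_\nu R=0$ on $\Gamma$. Extend $R$ by zero.
\end{proof}

\begin{lem}\label{lem:unique}
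Two trajectories with the same initial value and the same control coincide.
\end{lem}
\begin{proof}
It suffices to prove this for small $t$. Take exact solutions $(Z^i,Y^i)$, $i=1,2$, from Lemma~\ref{lem:potential}(b), with the same $P$ and $t_0=0$. The difference $V=\int_0^t(u^1\Ind_{Q^1}-u^2\Ind_{Q^2})\,dt'$ of the potentials has bounded support and satisfies
\[
V_t-\Delta V=\Ind_{Q^2}-\Ind_{Q^1},\qquad\partial_\nu V=0\ \text{ on }S.
\]
In coordinates $x=z+r\nu(z)$ near $\Gamma(0)$ the free boundaries are graphs $r=s^i(z,t)$. The function $V$ is harmonic in the common ice and vanishes where no melting has occurred. By analyticity, $V$ and $\nabla V$ vanish for $r\ge\max(s^1,s^2)$.

Where $s^2<r<s^1$ we have $V=Z^1-Y^2$. Since $Y^1=Y^2$ on the initial ice,~\eqref{eq:jets} shows that $V_{rr}\ge1/2$ there for small $t$. Thus $V\ge0$ on $Q^1\setminus Q^2$, and in the same way $V\le0$ on $Q^2\setminus Q^1$. So $V(V_t-\Delta V)\le0$, and $\int_DV^2$ does not increase. Hence $V=0$, which gives $Q^1=Q^2$ and $u^1=u^2$.
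\end{proof}

\subsection{Transformation to a Cylindrical Domain}\label{sec:transform}
Fix a formal solution $(Z,Y)$ on $[0,T]$, with defect $k$ and $U=Z-Y$. Put $\OO=\Omega(0)$ and $\Gamma_0=\Gamma(0)$. There is a deformation $\Phi_t$ with $\Phi_t(\OO)=\Omega(t)$ and
\begin{equation}\label{eq:morse}
U(\Phi_t(\xi),t)=\tfrac12\dist(\xi,\Gamma_0)^2\quad\text{near }\Gamma_0.
\end{equation}
To see this, write $\Omega(t)=\Psi_t(\OO)$ and use coordinates $z+r\nu(z)$ near $\Gamma_0$. By~\eqref{eq:jets} and Taylor's formula, $U\circ\Psi=\frac12(r\mu)^2$ with a smooth $\mu(z,r,t)>0$. Extend the inverse of $r\mapsto r\mu$ from a small neighborhood of $r=0$ to an increasing diffeomorphism of the line, smooth in $(z,t)$ and equal to the identity outside the collar. Composing $\Psi_t$ with this map gives $\Phi_t$. In the variables $(\xi,t)$ the heat operator becomes an operator $A$ as in Section~\ref{sec:linear}.

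Next we fix the perturbed free boundary. Choose $\zeta\in C_c^\infty(D\setminus\overline\omega)$ equal to $1$ near $\Gamma_0$. For $W\in C^\infty(\overline\OO\times[0,T])$ with $\DD W$ small, define a small vector $p(y,t)$, a point $\xi(y,t)$ and a function $V$ by
\begin{equation}\label{eq:contact}
\nabla W=p-\tfrac12|p|^2\nabla\zeta(y),\qquad\xi=y-\zeta(y)p,\qquad V(\xi,t)=W-\tfrac12\zeta(y)|p|^2.
\end{equation}
The first equation determines $p=\nabla W+O(|\nabla W|^2)$ as a smooth function of $(y,\nabla W)$. The map $y\mapsto\xi$ is $C^1$-close to the identity, and becomes a deformation once $W$ is extended across $\Gamma_0$. Here and below we extend functions in the space variables by a fixed linear operator that is bounded in every $C^m$~\cite{seeley}. Put
\[
x_W(y,t)=\Phi_t(\xi(y,t)),\qquad\Omega_W(t)=x_W(\OO,t),\qquad V_W(x,t)=V(\Phi_t^{-1}(x),t).
\]
Near $S\cup\overline\omega$ we have $x_W=y$ and $V_W=W$, so controls are unchanged by the transformation. Note that $k\Ind_\I$ is smooth.

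\begin{lem}\label{lem:transform}
There are a closed ball $\mathcal B$ about the origin and a smooth function $N(y,t,q)$ on $\overline\OO\times[0,T]\times2\mathcal B$, with $N=O(|q|^2)$ and $N=0$ for $y\notin\supp\zeta$, such that the following holds.
\begin{itemize}
\item[(a)] If $\DD W$ takes values in $\mathcal B$, then
\begin{equation}\label{eq:E}
\big[(\partial_t-\Delta)V_W-k\Ind_\I\big](x_W,t)=\E(W):=AW-N[W].
\end{equation}
If also $W=0$ on $\Gamma_0$, then $U+V_W$ has zero Cauchy data on $\Sigma_W$, and
\begin{equation}\label{eq:shift}
\Gamma_W(t)=\Phi_t\big(\{y-\partial_\nu W(y,t)\,\nu(y):y\in\Gamma_0\}\big).
\end{equation}
\item[(b)] Let $\Omega^j\to\Omega$ be motions, let $V^j\to0$ in $C^\infty(\overline D\times[0,T])$, and suppose that $U+V^j$ has zero Cauchy data on $\Sigma^j$. Then for large $j$ we have $\Omega^j=\Omega_{W^j}$ and $V^j=V_{W^j}$ in $Q^j$, where $W^j=0$ on $\Gamma_0$ and $W^j\to0$ in $C^\infty$.
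\end{itemize}
\end{lem}
\begin{proof}
(a) By~\eqref{eq:contact},
\begin{equation}\label{eq:form}
dV-p\cdot d\xi=dW-\big(p-\tfrac12|p|^2\nabla\zeta\big)\cdot dy=W_t\,dt.
\end{equation}
Hence $\nabla V=p$, $V_t=W_t$ and $D^2V=D_yp\,(D_y\xi)^{-1}$. The last expression is a smooth function of $(y,\DD W)$, equal to $D^2W+O(|\DD W|^2)$. The coefficients of $A$ at $\xi$ and at $y$ differ by $O(|\nabla W|)$. The function $(k\Ind_\I)\circ\Phi$ vanishes with all derivatives on $\overline\OO$, so its value at $\xi$ is $O(|\nabla W|^2)$. This proves~\eqref{eq:E}.

If $W=0$ on $\Gamma_0$, then for $y\in\Gamma_0$ we have $p=(\partial_\nu W)\nu$ and $\xi=y-p$, which is~\eqref{eq:shift}. At this point $\xi$, the function~\eqref{eq:morse} has value $\frac12|p|^2$ and gradient $-p$, while $V$ has value $-\frac12|p|^2$ and gradient $p$.

(b) Write $V=V^j\circ\Phi$. For large $j$ the equation $\xi=y-\zeta(y)\nabla V(\xi,t)$ defines a diffeomorphism $y\mapsto\xi$, which tends to the identity. Put $p=\nabla V(\xi,t)$ and $W^j=V(\xi,t)+\frac12\zeta(y)|p|^2$. The first equality in~\eqref{eq:form} shows that~\eqref{eq:contact} holds. Let $\pi$ be the nearest point projection onto $\Gamma_0$. For $\xi\in\Phi_t^{-1}(\Gamma^j(t))$, the hypothesis and~\eqref{eq:morse} give $p=\pi(\xi)-\xi$ and $V=-\frac12|p|^2$. So $\xi$ corresponds to $y=\pi(\xi)$, and $W^j(y,t)=0$. Since $\pi$ maps $\Phi_t^{-1}(\Gamma^j(t))$ onto $\Gamma_0$, the claim follows.
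\end{proof}

Thus the free boundary problem becomes one fully nonlinear parabolic equation with the linear boundary conditions~\eqref{eq:bc}. No derivatives are lost, and the sign of $\vel$ plays no role.

\subsection{Approximation and Control Lemmas}\label{sec:lemmas}
We keep the notation of Section~\ref{sec:transform}. In constructing the functions of this section we may assume that $\omega\ne\emptyset$. Otherwise, enlarge $D$ and all liquid regions by pushing a small compact part of $\sigma$ outward, and take for $\omega$ a ball compactly contained in the added set. Put $A=\partial_t-\Delta$ and $N=0$ there, and extend the data. We then construct solutions with zero flux on the new fixed boundary. Their restrictions to the original domain have no interior control, and their flux on $S$ is compactly supported in $\sigma$.

\begin{lem}\label{lem:local}
Fix $0<t_1<t_2<T$ and a noninteger $\ell>0$, and put $m'=[\ell]+2$. There are $\delta,C>0$ with the following property. Let $M(y,t,q)$ be smooth on $\overline\OO\times[0,T]\times\mathcal B$, with
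\[
M(y,t,0)=0\ \text{ for }t\le t_1,\qquad M=0\ \text{ for }t\ge t_2,\qquad\norm{M}_{C^{m'}}\le\delta.
\]
Then there are a smooth $W$ and a control $(F,G)$, all vanishing for $t$ near $0$ and $T$, such that
\[
\E(W)=M[W]+F,\qquad W|_{\Gamma_0}=0,\qquad\partial_\nu W|_S=G,\qquad|W|_{\ell+2}\le C\norm{M}_{C^{m'}}.
\]
\end{lem}
\begin{proof}
Choose $t_2<t_3<t_4<T$, a ball $\omega_0\Subset\omega$, and $\eta\in C_c^\infty(\omega)$ equal to $1$ near $\overline{\omega_0}$.

\emph{Step 1: the linear problem on $[t_3,t_4]$.} Let $|\rho^{-5}h'|_\ell<\infty$. By~\eqref{eq:observ}, the functional
\[
(\rho^4A^*v,\rho^4v\Ind_{\omega_0})\mapsto\iint h'v
\]
is well defined and bounded on a subspace of $L_2\times L_2$. Let $(w_1,w_2)$ be its Riesz representative in the closure of that subspace. It depends linearly on $h'$. The function $W'=\rho^4w_1$ satisfies
\[
\iint W'A^*v=\iint(h'-\rho^4w_2\Ind_{\omega_0})v,\qquad\norm{\rho^{-4}W'}_{L_2}\le C\norm{\rho^{-5}h'}_{L_2}.
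\]
Testing with solutions of the adjoint problem that vanish at $t_4$, we see from (P1) that $W'$ is the $W_2^{2,1}$ solution of $AW'=h'-\rho^4w_2\Ind_{\omega_0}$, $W'(\cdot,t_3)=0$,~\eqref{eq:bc}.

Apply (P2) at points of $\supp(1-\eta)$, with $r=c/\theta(t)$ and $c$ small. The doubled cylinders avoid $\omega_0$. Since $|\theta'|\le C\theta^2$, the weight $\rho$ is comparable to $\rho(t)$ on them, and each derivative of $\rho$ costs a power of $\theta$. So the local norms of $\rho^{-3}(1-\eta)W'$ are at most $C\theta^C\rho\,|\rho^{-5}h'|_\ell$. As $\rho$ decays faster than any power of $\theta$,
\begin{equation}\label{eq:weighted}
|\rho^{-3}(1-\eta)W'|_{\ell+2}\le C|\rho^{-5}h'|_\ell.
\end{equation}
In particular, $(1-\eta)W'$ keeps its H\"older regularity when extended by zero in time.

\emph{Step 2: a right inverse.} Let $\hat\rho$ be smooth and positive on $[0,t_4)$ and equal to $\rho$ near $t_4$. For functions on $\overline\OO\times[0,t_4]$ that vanish for $t\le t_1$, put
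\[
\norm{W}_1=|\hat\rho^{-3}W|_{\ell+2},\qquad\norm{h}_0=|\hat\rho^{-5}h|_\ell.
\]
Given $h$, let $W^h$ be the solution from (P1). Take $\chi(t)$ equal to $1$ near $[0,t_3]$ and to $0$ near $t_4$. Apply Step 1 to $h'=(1-\chi)h-\chi'W^h$, and set
\[
\mathcal Rh=\chi W^h+(1-\eta)W'.
\]
The operator $\mathcal R$ is linear, and $\norm{\mathcal Rh}_1\le C\norm{h}_0$ by~\eqref{eq:weighted}. The function $\mathcal Rh$ satisfies~\eqref{eq:bc}, and $A\mathcal Rh=h$ outside $\supp\eta$.

\emph{Step 3: the nonlinear problem.} Let $\norm{W}_1,\|\widetilde W\|_1\le r$, with $r$ small. Since $N=O(|q|^2)$, Taylor's formula writes $N[W]-N[\widetilde W]$ as a sum of products, each containing a factor $\DD W$ or $\DD\widetilde W$ and a factor $\DD(W-\widetilde W)$. These supply the weight $\hat\rho^6$. Also $\hat\rho$ is bounded below for $t\le t_2$, and the H\"older space is an algebra. Therefore
\[
\big\|(N+M)[W]-(N+M)[\widetilde W]\big\|_0\le C\big(r+\norm{M}_{C^{m'}}\big)\|W-\widetilde W\|_1,
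\]
and $\norm{M[0]}_0\le C\norm{M}_{C^{m'}}$. For small $\delta$, the map $W\mapsto\mathcal R(N[W]+M[W])$ is thus a contraction of a ball of radius $C\norm{M}_{C^{m'}}$.

Extend its fixed point by zero to $t\ge t_4$. It solves $\E(W)=M[W]$ outside $\supp\eta$, and is smooth there by (P3). Finally, replace $W$ by $(1-\eta_1)W$, where $\eta_1\in C_c^\infty(\omega)$ equals $1$ near $\supp\eta$. The new function is smooth, and $F:=\E(W)-M[W]$ is supported in $\supp\eta_1\times[t_1,t_4]$. We take $G=0$.
\end{proof}

The next lemma moves a source of arbitrary size into the control region. The function $v$ in it is needed only for Corollary~\ref{cor:inf}.

\begin{lem}\label{lem:runge}
Let $J=(t_1,t_2)\Subset(0,T)$. Let $k\in C^\infty(\overline Q)$ be flat on $\Sigma$ and vanish for $t$ outside a compact subset of $J$. Let $m'\ge0$, $t_*\in J$ and $v\in L_2(\Omega(t_*))$. For all small $r>0$ there are $V_r\in C^\infty(\overline Q)$ and a control $(F_r,G_r)$, vanishing for $t\notin J$, such that
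\begin{gather*}
V_r=0\ \text{ where }\dist(x,\Gamma(t))\le r,\qquad\partial_\nu V_r=G_r\ \text{ on }S,\\
h_r:=k+F_r-(\partial_t-\Delta)V_r\quad\text{satisfies}\quad\norm{h_r}_{C^{m'}(\overline Q)}\le r^2,
\end{gather*}
and $\partial_tV_r(\cdot,t_*)\to v$ in $L_2(\Omega(t_*))$ as $r\to0$.
\end{lem}
\begin{proof}
After subtracting a fixed function given by Lemma~\ref{lem:borel}, and changing $v$ accordingly, we may assume that $k$ is also flat on $S\times[0,T]$. Put
\[
\Omega_r(t)=\{x\in\Omega(t):\dist(x,\Gamma(t))>r\},\qquad Q_r=\{(x,t):t\in J,\ x\in\Omega_r(t)\}.
\]
For small $r$ the sets $\Omega_r(t)$ are connected and contain $\overline\omega$. Cutting $k$ off at distance of order $r$ from $\partial\Omega(t)$ and using flatness, we find $k_r\in C_c^\infty(Q_r)$ with $\norm{k-k_r}_{C^{m'}}\le r^2/2$. It remains to prove that the pairs
\[
\big(V_t-\Delta V-F,\ V_t(\cdot,t_*)\big),\qquad V\in C_c^\infty(Q_r),\quad F\in C_c^\infty(\omega\times J),
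\]
are dense in $C_c^\infty(Q_r)\times L_2(\Omega_r(t_*))$ for the norm of $C^{m'}\times L_2$.

A continuous functional that annihilates these pairs is given by a distribution $\Lambda$ of order at most $m'$ on $Q_r$ and a function $v^*\in L_2$, such that
\[
\Lambda=0\ \text{ in }\omega\times J,\qquad(\partial_t+\Delta)\Lambda=-v^*\otimes\delta'_{t_*}\ \text{ in }Q_r.
\]
For $t\ne t_*$, $\Lambda$ solves the backward heat equation, so it is smooth and analytic in $x$. Since the slices are connected, it vanishes there. Hence $\Lambda=\sum_{i=0}^{m'}\Lambda_i\otimes\delta_{t_*}^{(i)}$. Comparing coefficients, with $\Lambda_i=0$ for $i>m'$, we get
\[
\Delta\Lambda_0=0,\qquad\Lambda_0+\Delta\Lambda_1=-v^*,\qquad\Lambda_{i-1}+\Delta\Lambda_i=0\quad(i\ge2).
\]
By descending induction $\Lambda_i=0$ for $i\ge1$. Then $\Lambda_0=-v^*$ is harmonic and vanishes on $\omega$, so it is zero. The Hahn--Banach theorem completes the proof.
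\end{proof}

The last lemma shows that no regularity has to be assumed of the initial state.

\begin{lem}\label{lem:start}
Let $X_0=(\Omega_0,u_0)$ be an initial state.
\begin{itemize}
\item[(a)] For every small $T>0$, a trajectory on $[0,T]$ joins $X_0$ to a regular state.
\item[(b)] If $0\le\varphi\in C_c^\infty(\Omega_0)$, then $(\Omega_0,u_0+\lambda\varphi)$ is an initial state for all small $\lambda>0$.
\end{itemize}
\end{lem}
\begin{proof}
Take a trajectory from $X_0$ on a short interval $[0,T]$, and let $(Z,Y)$ be a corresponding exact solution. Let $0\le h\in C_c^\infty(\OO\times[0,T])$, and choose $\zeta$ with support disjoint from that of $h$. By (P1) with $\ell<1$ and the contraction principle, for small $\lambda>0$ the problem
\[
\E(W)=\lambda h,\qquad W(\cdot,0)=0,
\]
with conditions~\eqref{eq:bc} has a solution with $|W|_{\ell+2}\le C\lambda$. This solution is smooth. Indeed, near $\supp h$ the equation is linear with smooth data. Elsewhere, extend the coefficients smoothly and $W$ by zero to $t<0$, and apply (P3).

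We can write $N[W]$ as a linear expression in $\DD W$ with small coefficients. The maximum principle and Hopf's lemma then give $W\ge0$ and $\partial_\nu W\le0$ on $\Gamma_0$. If $h\not\equiv0$, the last inequality is strict at $t=T$. By~\eqref{eq:shift}, $\I_W\subseteq\I$, so $Y$ is frozen on $\I_W$.

For (a), take $h\not\equiv0$ supported in $\omega\times(0,T)$. By Lemma~\ref{lem:transform}, $(Z+V_W,Y)$ is an exact solution for the motion $\Omega_W$, and its trajectory starts from $X_0$. Its final state is regular because $\overline{I_W(T)}\subset I(T)$.

For (b), take $T$ so small that $\supp\varphi\subset\Omega(t)$ for all $t$, and put $h=\varphi\circ\Phi_t$. Choose a smooth $R$ with $\Delta R-\varphi\in C_c^\infty(\omega)$ and $\partial_\nu R\in C_c^\infty(\sigma)$. Then $(Z+V_W+\lambda R,Y+\lambda R)$ is an exact solution for the motion $\Omega_W$. Its initial temperature is $u_0+\partial_tV_W(\cdot,0)=u_0+\lambda\varphi$.
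\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i), and (i) implies (iii) by Lemma~\ref{lem:potential}(b). Assume (iii). Rescaling time, we may suppose that the motion $\Omega(t)$ is defined on $[0,T]$. Let $H_0$, $H_1$ be the two ice potentials.

\emph{Step 1: adjusting the motion.} Fix a small $\tau<\varepsilon/2$. Let $X^0$ be a trajectory on $[0,\tau]$ from $X_0$ to a regular state (Lemma~\ref{lem:start}), and let $X^1$ be a trajectory on $[T-\tau,T]$ ending at $X_1$. Let $(Z^0,Y^0)$ and $(Z^1,Y^1)$ be exact solutions for them, with ice potentials $H_0$ at $t=0$ and $H_1$ at $t=T$. We construct times $T_0\in(0,\tau)$ and $T_1\in(T-\tau,T)$, a motion $\widehat\Omega$ on $[T_0,T_1]$ and a function $H$ such that:
\begin{itemize}
\item[(a)] $H$ is frozen in a neighborhood of the closure of $\widehat\I$;
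\item[(b)] for $t$ near $T_i$, $i=0,1$, we have $\widehat\Omega(t)=\Omega^i(t)$, and $H=Y^i$ in the ice;
\item[(c)] on $[\varepsilon,T-\varepsilon]$, $\widehat\Omega$ is as close to $\Omega$ in $C^m$ as we wish.
\end{itemize}

By (C2), choose $T_0,T_1$ so that $X^i(t)$ is regular for $t$ near $T_i$. Consider the following path of liquid regions. Follow $\Omega^0(t)$ for $t$ near $T_0$, and then run $\Omega^0$ backward to $\Omega_0$. Follow the given motion to $\Omega_1$. Run $\Omega^1$ backward to a time just before $T_1$, and follow $\Omega^1(t)$ for $t$ near $T_1$. Parametrize this path smoothly by $[T_0,T_1]$, with short stops at the junctions $\Omega_0$ and $\Omega_1$, so that it equals $\Omega(t)$ on $[\varepsilon,T-\varepsilon]$. The result is a motion. A frozen function stays frozen under any smooth change of time, so $Y^0$, the given continuation and $Y^1$ combine into a frozen function $H$ on its ice.

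Now move the free boundary into the ice by a small normal distance $d(t)\ge0$. We take $d$ smooth, zero near $T_0$ and $T_1$, and positive except on two end intervals on which the path follows regular states $X^i(t)$. Then $H(\cdot,t)$ extends across the new free boundary for every $t$. Property (a) follows from (C2), and (b), (c) are clear.

In the melting case we proceed differently, so that $\widehat\Omega$ is melting. Take $X^0$, $X^1$ melting. For small $t$, $\Gamma^0(t)$ and $\Gamma(t)$ are normal graphs over the initial free boundary, with heights $s^0$, $s$ such that $s^0_t,s_t\ge c>0$ and $|s^0-s|\le Ct$. Take a cutoff $0\le\chi(t)\le1$, equal to $1$ near $0$ and supported in a short interval, with $|t\chi'|\le c/(2C)$. A slowly varying function of $\log t$ has this property. The height $\chi s^0+(1-\chi)s$ has time derivative at least $c/2$. Do the same near $T$. We obtain a melting motion on $[0,T]$ that equals $\Omega^0$ near $0$, $\Omega^1$ near $T$, and $\Omega$ on $[\varepsilon,T-\varepsilon]$. Choose $T_0$ and $T_1$ close to $0$ and $T$. By (C1) and (C3), properties (a)--(c) hold with $H=H_0$.

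\emph{Step 2: a formal solution.} From now on the time interval is $[T_0,T_1]$, and $Q$, $\Sigma$, $\I$ refer to $\widehat\Omega$. Multiplying $H$ by a cutoff, we get a smooth function $Y$ that equals $H$ near $\overline\I$ and vanishes near $S$. Let $\chi_i(t)$ equal $1$ near $T_i$ and be supported where (b) holds. Put
\[
Z'=\chi_0Z^0+\chi_1Z^1+(1-\chi_0-\chi_1)Y,\qquad(F^*,G^*)=\sum_{i=0}^1\chi_i\,(F^i,G^i),
\]
where $(F^i,G^i)$ is the control of $(Z^i,Y^i)$. Then $Z'-Y$ has zero Cauchy data on $\Sigma$, and $\partial_\nu Z'=G^*$ on $S$. The function $F^*-1-Z'_t+\Delta Z'$ vanishes in $Q$ for $t$ near $T_0$ and $T_1$. By Lemma~\ref{lem:borel} we can add a correction to $Z'$ and obtain a formal solution $(Z^*,Y)$, with $Z^*=Z^i$ for $t$ near $T_i$. Its defect $k$ vanishes in $Q$ for these $t$. We apply Sections~\ref{sec:transform} and~\ref{sec:lemmas} to this formal solution.

\emph{Step 3: removing the defect.} Fix a noninteger $\ell>2m$ and put $m'=[\ell]+2$. Apply Lemma~\ref{lem:runge} to $k|_{\overline Q}$, with a suitable $J\Subset(T_0,T_1)$ and any $t_*$, $v$. Extend $V_r$ and $h_r$ by zero to the ice. They remain smooth, because $h_r=k$ on the liquid side near $\Sigma$. Since $x_W$ is a smooth function of $(y,t,\nabla W)$, the formula
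\[
M[W]=h_r(x_W,t)
\]
defines a function $M$ that vanishes for $t\notin J$ and satisfies $\norm{M}_{C^{m'}}\le Cr^2$. The constants in Lemma~\ref{lem:local} do not depend on $r$. So for small $r$ that lemma gives $W$ and a control $(F,G)$, with $|W|_{\ell+2}\le Cr^2$. By~\eqref{eq:E},
\[
(\partial_t-\Delta)V_W=k\Ind_\I+h_r+F\quad\text{in }Q_W.
\]
Put $Z=Z^*+V_r+V_W$ on $\overline{Q_W}$. Then
\begin{align*}
Z_t-\Delta Z+1&=(F^*-k)+(k\Ind_Q+F_r-h_r)+(k\Ind_\I+h_r+F)\\
&=F^*+F_r+F,
\end{align*}
and $\partial_\nu Z=G^*+G_r+G$ on $S$.

By~\eqref{eq:shift}, $\Gamma_W(t)$ lies within distance $Cr^2<r$ of $\widehat\Gamma(t)$. Hence $V_r$ vanishes near $\Sigma_W$, however large it is elsewhere. By Lemma~\ref{lem:transform}, $Z-Y$ has zero Cauchy data on $\Sigma_W$. By (a), $Y$ is frozen on $\I_W$ for small $r$. So $(Z,Y)$ is an exact solution, and Lemma~\ref{lem:potential}(a) gives a trajectory with motion $\Omega_W$.

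For $t$ near $T_i$ we have $W=V_r=0$, so this trajectory coincides with $X^i$ there. Together with $X^0$ and $X^1$ it forms a trajectory on $[0,T]$ from $X_0$ to $X_1$. Finally, $\Omega_W$ tends to $\widehat\Omega$ in $C^m$ as $r\to0$. This gives the closeness assertion, and shows that $\Omega_W$ is melting for small $r$ if $\widehat\Omega$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:melting}]
Necessity follows by integrating~\eqref{eq:balance}. Conversely, by Lemma~\ref{lem:moments} the restriction to $I_1$ of an ice potential of $X_0$ is an ice potential of $X_1$. So (iii) holds along the melting motion. By (C3), $X_1$ is regular, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1d}]
For every state $X$, the function $\int_x^\infty(x'-x)e_X(x')\,dx'$ is a potential that vanishes in the ice. So all states are regular, and (iii) holds with $H=0$ along any motion.
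\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
The first assertion is Lemma~\ref{lem:start}(b). For the second, we may assume that some motion joins $\Omega_0$ to $\Omega_1$. Fix $x_1\in I_1$, and let $\mathcal C$ be the component of $D\setminus\overline\omega$ that contains it. Following $x_1$ backward along the motion, we see that $\mathcal C$ contains a component of $I_0$, and hence a neighborhood of a point of $\Gamma_0$. Choose a closed ball in $\mathcal C\cap\Omega_0$ with center $x_0\ne x_1$. Let $\varphi\ge0$ be smooth, supported in this ball, radial about $x_0$, and of integral $1$.

Choose $E$ with $\Delta E-\delta_{x_0}\in C_c^\infty(\omega)$ and $\partial_\nu E\in C_c^\infty(\sigma)$, and fix ice potentials $H_0,H_1$ of $X_0,X_1$. The Newtonian potentials of $\varphi$ and $\delta_{x_0}$ agree outside the ball. Hence $H_0+\lambda E$ is an ice potential of $(\Omega_0,u_0+\lambda\varphi)$.

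Suppose that a trajectory joins this state to $X_1$. By Lemma~\ref{lem:potential}, $H_0+\lambda E$ continues to $H_1+K_\lambda$, where $K_\lambda$ is harmonic in $D\setminus\overline\omega$. In particular, it continues analytically along a path $x(t)\in I(t)$ ending at $x_1$. Since $n\ge2$, a small perturbation of this path avoids $x_0$. Therefore the germ of
\begin{equation}\label{eq:germ}
H_1+K_\lambda-\lambda E
\end{equation}
at $x_1$ is an analytic continuation of $H_0$ along a path.

Only countably many germs at $x_1$ arise in this way, because every continuation can be carried out through a finite chain of balls with rational centers and radii (the Poincar\'e--Volterra argument). On the other hand, different $\lambda$ give different germs~\eqref{eq:germ}. Otherwise $E$ would agree near $x_1$ with a function harmonic in $\mathcal C$. They would then agree in the connected set $\mathcal C\setminus\{x_0\}$, although $E$ is unbounded near $x_0$.
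\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Assume (i). The liquid regions of $X$ and $\widetilde X^j$ lie in $\Omega(T)$. Subtracting the identities~\eqref{eq:balance} for them gives (ii), with $\phi^j=\int_0^T(f-\tilde f^j)\,dt$ and $\psi^j=\int_0^T(g-\tilde g^j)\,dt$.

Assume (ii). For large $j$, $X^j$ is melting. Let $P$ be a potential of $X(0)$, and let $P^j$ be the potential of $X^j(0)$ given by Lemma~\ref{lem:moments}, so that $P^j=P$ on $I(T)$. Construct $(Z,Y)$ and $(Z^j,Y^j)$ by~\eqref{eq:Y}, with $t_0=0$. By Lemma~\ref{lem:borel} we can arrange that $U^j\to U$ in $C^\infty$, and that at $t=0$ these functions vanish near $\overline{I(T)}$. Then $(Y^j-Y)(\cdot,0)$ vanishes on $\overline{I(T)}$. By~\eqref{eq:LapY}, its Laplacian and its flux on $S$ tend to zero in $C^\infty$. Elliptic estimates in $\Omega(T)$ and~\eqref{eq:Y} now show that $V^j:=Z^j-Z\to0$ in $C^\infty$.

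For large $j$, both $P^j$ and $P$ are harmonic on $I(T/4)$. Every component of this set meets $I(T)$, so they agree on it. Restrict attention to $t\in[T/2,T]$. There the closures of $I(t)$ and $I^j(t)$ lie in $I(T/4)$. By (C3) we may therefore replace both $Y$ and $Y^j$ by the single function $Y_*(x)=Y(x,0)$, which is frozen near $\overline\I$. Apply Section~\ref{sec:transform} to the exact solution $(Z,Y_*)$ on $[T/2,T]$. Lemma~\ref{lem:transform} gives $W^j\to0$ in $C^\infty$ such that
\[
\E(W^j)=F^j-F,\qquad W^j|_{\Gamma_0}=0,\qquad\partial_\nu W^j|_S=G^j-G,
\]
where $(F,G)$ and $(F^j,G^j)$ are the controls of the exact solutions.

Fix $T/2<t_1<t_2<T$ and a cutoff $\chi(t)$ equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_2$. Put
\[
M^j(y,t,q)=N(y,t,\chi\DD W^j+q)-N(y,t,q)-\chi N[W^j]-\chi'W^j.
\]
Then $M^j\to0$ in $C^\infty$, and $M^j$ has the vanishing properties required in Lemma~\ref{lem:local}. Let $W'$ and $(F',G')$ be given by that lemma. The function $W=\chi W^j+W'$ satisfies
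\[
\E(W)=\chi(F^j-F)+F',\qquad W|_{\Gamma_0}=0,\qquad\partial_\nu W|_S=\chi(G^j-G)+G'.
\]
So $(Z+V_W,Y_*)$ is an exact solution for large $j$. Its trajectory equals $X^j$ near $T/2$ and $X$ near $T$. Joining it to $X^j|_{[0,T/2]}$ gives $\widetilde X^j$. If $\ell$ is allowed to grow slowly enough with $j$, then $\widetilde X^j\to X$. Since $\partial_\nu u<0$ on $\Sigma$ and $u>0$ on $\overline Q\setminus\Sigma$, the trajectories $\widetilde X^j$ are positive for large $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inf}]
By Lemma~\ref{lem:start}, some trajectory joins $X_0$ to a regular state $X_1$. Consider a motion on $[0,2T]$ that reaches $\Omega_*$ at time $T$ along the given motion, returns the same way to $\Omega_0$, and then runs through the liquid regions of this trajectory. It satisfies (iii). Carry out the proof of Theorem~\ref{thm:main} on $[0,2T]$, taking $t_*=T$ and $v=w\Ind_{\Omega_*}-Z_t^*(\cdot,T)$ in Step 3. As $r\to0$, $\partial_tV_W$ tends to zero uniformly. So $u(\cdot,T)\Ind_{\Omega_W(T)}\to w\Ind_{\Omega_*}$ in $L_2(D)$, and $\Gamma_W(T)\to\widehat\Gamma(T)$. By (c), $\widehat\Gamma(T)$ is as close to $\Gamma_*$ as we wish. It remains to restrict these trajectories to $[0,T]$.
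\end{proof}

\section{Examples}\label{sec:examples}
If zero is an ice potential of two rest states, then condition (iii) holds along every motion between their liquid regions. Theorem~\ref{thm:main} then gives an exact transfer in any time, along an almost arbitrary path of shapes.

\emph{Moving a block of ice.} Let $D$ be bounded, $n\ge2$, $\omega=\emptyset$ and $\sigma=S$. Let the ice be an ellipsoid $I\Subset D$, and let $u=0$. By Newton's theorem, the Newtonian potential $P_I$, normalized by $\Delta P_I=\Ind_I$, agrees in $I$ with a quadratic polynomial $p$. Then $p-P_I$ is a potential of the state that vanishes in the ice. Any two ellipsoids in $D$ are joined by a motion: shrink to a small ball, translate, and expand. Hence the boundary heat flux can turn an ellipsoid of ice into any other ellipsoid, at any other place in $D$, in arbitrarily short time, and leave the liquid exactly at the melting temperature.

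\emph{Shaping a cavity.} Let $D=\R^2=\mathbb C$ and let $\omega$ be a small disc about the origin. Let $\Omega\supset\overline\omega$ be the image of the unit disc under a polynomial $p$ that is univalent near the closed disc, with $p(0)=0$. The Schwarz function $\mathcal S(z)=\bar p(1/p^{-1}(z))$, where $\bar p$ has the conjugate coefficients, is holomorphic in $\overline\Omega\setminus\{0\}$ and equals $\bar z$ on $\Gamma$. The equation $4\partial_zP=\bar z-\mathcal S$ defines a real function with $\Delta P=1$ and zero Cauchy data on $\Gamma$. Cut off near the origin and extended by zero, it is a potential of $(\Omega,0)$. So a disc about the origin can be steered from rest to rest into any such region. In contrast, it cannot be steered to an ellipse at rest that has two distinct foci outside $\overline\omega$. Indeed, zero would be an ice potential of the ellipse, and $\bar z-4\partial_zP$ would continue its Schwarz function holomorphically to the foci, where that function has branch points.

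\section{Conclusions}\label{sec:conclusions}
For the classical one-phase Stefan problem in any dimension, an initial state can be steered to a regular terminal state exactly when their ice potentials are continuations of each other. The time, the size of the data and the distance between the free boundaries play no role. The condition is empty in one dimension, and for $n\ge2$ it rules out even local controllability. For melting trajectories it reduces to an identity between harmonic moments, and the same identity governs local control with positive temperature. The results concern smooth solutions and controls of unrestricted size. We have not treated terminal states that are not regular, a case that does not occur in one dimension or for melting trajectories. An intrinsic description of the terminal states and estimates of the cost of control also remain open.

\begin{thebibliography}{99}

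\bibitem{cannon}
Cannon, J.R., Douglas, J., Jr.: The Cauchy problem for the heat equation.
SIAM J. Numer. Anal. \textbf{4}, 317--336 (1967)

\bibitem{goldman}
Gol'dman, N.L.: Inverse Stefan Problems.
Kluwer, Dordrecht (1997)

\bibitem{abdulla13}
Abdulla, U.G.: On the optimal control of the free boundary problems for the second order parabolic equations. I. Well-posedness and convergence of the method of lines.
Inverse Probl. Imaging \textbf{7}, 307--340 (2013)

\bibitem{abdulla16}
Abdulla, U.G.: On the optimal control of the free boundary problems for the second order parabolic equations. II. Convergence of the method of finite differences.
Inverse Probl. Imaging \textbf{10}, 869--898 (2016)

\bibitem{AG}
Abdulla, U.G., Goldfarb, J.: Frechet differentiability in Besov spaces in the optimal control of parabolic free boundary problems.
J. Inverse Ill-Posed Probl. \textbf{26}, 211--227 (2018)

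\bibitem{FLM}
Fern\'andez-Cara, E., L\'imaco, J., de Menezes, S.B.: On the controllability of a free-boundary problem for the 1D heat equation.
Systems Control Lett. \textbf{87}, 29--35 (2016)

\bibitem{dunbar}
Dunbar, W.B., Petit, N., Rouchon, P., Martin, P.: Motion planning for a nonlinear Stefan problem.
ESAIM Control Optim. Calc. Var. \textbf{9}, 275--296 (2003)

\bibitem{colle}
Colle, B., Loh\'eac, J., Takahashi, T.: Controllability of the Stefan problem by the flatness approach.
Systems Control Lett. \textbf{174} (2023)

\bibitem{BFS}
B\'arcena-Petisco, J.A., Fern\'andez-Cara, E., Souza, D.A.: Exact controllability to the trajectories of the one-phase Stefan problem.
J. Differential Equations \textbf{376} (2023). arXiv:2204.04750

\bibitem{demarque}
Demarque, R., Fern\'andez-Cara, E.: Local null controllability of one-phase Stefan problems in 2D star-shaped domains.
J. Evol. Equ. \textbf{18}, 245--261 (2018)

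\bibitem{barbu}
Barbu, V.: Boundary controllability of phase-transition region of a two-phase Stefan problem.
arXiv:2008.11382 (2020)

\bibitem{GM}
Geshkovski, B., Maity, D.: Control of the Stefan problem in a periodic box.
Math. Models Methods Appl. Sci. \textbf{33} (2023). arXiv:2203.03012

\bibitem{duvaut}
Duvaut, G.: R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e).
C. R. Acad. Sci. Paris S\'er. A \textbf{276}, 1461--1463 (1973)

\bibitem{richardson}
Richardson, S.: Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel.
J. Fluid Mech. \textbf{56}, 609--618 (1972)

\bibitem{DF}
DiBenedetto, E., Friedman, A.: The ill-posed Hele-Shaw model and the Stefan problem for supercooled water.
Trans. Amer. Math. Soc. \textbf{282}, 183--204 (1984)

\bibitem{KN}
Kinderlehrer, D., Nirenberg, L.: Regularity in free boundary problems.
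Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4}, 373--391 (1977)

\bibitem{FI}
Fursikov, A.V., Imanuvilov, O.Yu.: Controllability of Evolution Equations.
Lecture Notes Series, vol.~34. Seoul National University (1996)

\bibitem{jones}
Jones, B.F., Jr.: An approximation theorem of Runge type for the heat equation.
Proc. Amer. Math. Soc. \textbf{52}, 289--292 (1975)

\bibitem{GH}
Glass, O., Horsin, T.: Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches.
J. Math. Pures Appl. \textbf{93}, 61--90 (2010)

\bibitem{LSU}
Ladyzhenskaya, O.A., Solonnikov, V.A., Uraltseva, N.N.: Linear and Quasilinear Equations of Parabolic Type.
American Mathematical Society, Providence (1968)

\bibitem{solonnikov}
Solonnikov, V.A.: On boundary value problems for linear parabolic systems of differential equations of general form.
Proc. Steklov Inst. Math. \textbf{83}, 1--184 (1965)

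\bibitem{seeley}
Seeley, R.T.: Extension of $C^\infty$ functions defined in a half space.
Proc. Amer. Math. Soc. \textbf{15}, 625--626 (1964)

\end{thebibliography}
\end{document}
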